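\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,total={6.5in,9.5in}]{geometry}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Wi}{\mathcal{W}}
\newcommand{\tk}{\tilde\kappa}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title{Exact Filtering and Smoothing with Score-Driven Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Score-driven models are widely used as filters for a latent process, and their support in this role is mostly local or asymptotic. We determine when they are exact, in the sense that their recursion and likelihood are those of the Bayes filter of some state-space model. For smooth models with a one-to-one transition kernel, we show that every exact finite-dimensional filter updates and smooths the signal through recursions in the score, and we classify the location, scale and covariance models that can be exact. A scalar location family occurs if and only if it is Gaussian or exponential generalized beta of the second kind. An elliptical covariance family occurs if and only if it is Student $t$. Under the usual scalings and parameterizations, three mean-reverting score-driven models in these classes are exact: the Kalman filter, a generalized beta model for the reciprocal scale, and a Student $t$ model for the precision matrix. The last is the Bayes filter of a stationary multivariate stochastic volatility model, whose likelihood and smoother are therefore available in closed form in every dimension.
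\end{abstract}

\section{Introduction}

Following \cite{Cox}, models with time-varying parameters are divided into two classes. In parameter-driven models the parameter is a latent process with its own noise, and filtering requires integration over its path. In observation-driven models it is a function of past data, and the likelihood is explicit. Since \cite{Nelson92}, models of the second class have also been used as filters for models of the first. This use is now common for the score-driven models of \cite{GAS1} and \cite{Harvey}, which in simulations forecast almost as well as the correctly specified state-space model (\citealt{KLS}). \cite{BBCL} take it a step further. They write the Kalman recursions in terms of the score, substitute a non-Gaussian score, and obtain an update filter, a smoother and conditional variances. Outside the linear Gaussian case, these recursions rest on an analogy and on numerical evidence.

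This leaves a basic question open. Apart from the Kalman filter, is any score-driven model the true filter of a latent Markov process, and if so, which? We answer the question for location, scale and covariance models. We do not fix the state space, the observation density or the transition kernel in advance. We ask only for smoothness and nondegeneracy, and that the transition kernel send different laws to different laws. No parameter is taken to a limit.

There are four main results. First, whenever a finite-dimensional filter is exact, its update and its smoother are recursions in the score (Theorem \ref{th:rep}). For scalar score-driven models, the update filter and the predictive variance proposed by \cite{BBCL} are then exact as well. Second, a Student $t$ score-driven recursion for the precision matrix is the exact filter of an explicit stationary stochastic volatility model, in any dimension and with an arbitrary invertible autoregressive matrix of spectral radius below one (Theorem \ref{th:wishart}). Third, a scalar location family is the predictive family of an exact filter if and only if it is Gaussian or exponential generalized beta of the second kind (EGB2). Among mean-reverting score-driven models for such families, with inverse information scaling and any link function, exactly two are exact (Theorem \ref{th:loc}). Fourth, the only elliptical covariance family that admits an exact filter is the Student $t$, and the recursion of Theorem \ref{th:wishart} is the only exact score-driven model for a covariance or precision matrix under the usual scalings (Theorem \ref{th:cov}). Exactness thus determines the density, the link, the scaling and the form of the coefficient matrices, all of which are ordinarily chosen by the user.

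Existing justifications of score-driven filters are of a different kind. \cite{BKL} establish a local Kullback--Leibler improvement. \cite{NelsonFoster}, \cite{Nelson96} and \cite{BLL} prove optimality within classes of recursions as the sampling interval shrinks, and \cite{BG} bound the error of a score-corrected Kalman filter. The closest work is \cite{HT}, who show through Tweedie's formula that a single Bayesian update is a score update when the predictive law of the state is assumed to be conjugate or to belong to an exponential family. We use the same identity. The issue here is whether a transition kernel that does not depend on the data can keep the predictive law in that family at every date.

It has long been known that finite-dimensional filters in discrete time require an exponential structure; see \cite{Bather}, \cite{Sawitzki} and \cite{FR}, and \cite{RS} for constructions based on Laplace transforms. That part of Theorem \ref{th:rep} is a version of their results, which we prove in the form we need. Exact gamma and Wishart filters were obtained by \cite{SM}, \cite{Shephard}, \cite{Uhlig94,Uhlig97}, \cite{GSF} and \cite{WC}. Their states are multiplicative random walks, with no intercept and no stationary law. The autoregressive gamma and Wishart processes of \cite{GJ} and \cite{GJS} are stationary, but already in the scalar case they lead to likelihoods given by infinite sums (\citealt{Creal}, \citealt{LM}). The transition in Theorem \ref{th:wishart} composes one step of each type. To our knowledge, the resulting multivariate model and the two classification theorems are new.

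Section \ref{sec:method} defines exactness and presents the recursions. Section \ref{sec:class} contains the classification. Section \ref{sec:mse} computes the gain from smoothing, and Section \ref{sec:concl} concludes. All proofs are in the appendices.

\section{Methodology}
\label{sec:method}

\subsection{Exact filters}

A state-space model consists of a Markov chain $x_t$ on a measurable space, with transition kernel $K$, and of observations $y_t$ that are independent given the chain, with densities $g(y|x_t)$ on a connected open set $\mathcal Y\subset\R^p$. An observation-driven model is a specification
\begin{equation}
y_t|Y_{t-1}\sim p(y|f_t),\qquad f_{t+1}=\Phi(f_t,y_t),
\label{eq:od}
\end{equation}
where $Y_t=\{f_1,y_1,\dots,y_t\}$, $f_t$ lies in a connected open set $\mathcal F\subset\R^k$, and $p$ and $\Phi$ are smooth ($C^\infty$). Write $\nabla_t=\partial\log p(y_t|f_t)/\partial f_t$ and $\I_t=\E[\nabla_t\nabla_t'|Y_{t-1}]$. The model is score-driven if
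\begin{equation}
f_{t+1}=\omega+Bf_t+As_t,\qquad s_t=S_t\nabla_t,\qquad S_t=S(f_t).
\label{eq:sd}
\end{equation}

\begin{definition}
The model \eqref{eq:od} is an \emph{exact filter} for $(K,g)$ if there are laws $\pi_f$, $f\in\mathcal F$, such that for all $f$ and $y$
\begin{equation}
p(y|f)=\int g(y|x)\,\pi_f(dx),\qquad \pi_f^yK=\pi_{\Phi(f,y)},
\label{eq:exact}
\end{equation}
where $\pi_f^y(dx)=g(y|x)\pi_f(dx)/p(y|f)$ is the posterior.
\end{definition}

In words, if $x_1\sim\pi_{f_1}$ then $x_t|Y_{t-1}\sim\pi_{f_t}$ for all $t$, and the two models have the same likelihood, whatever the initial value $f_1$.

\begin{assumption}
\label{ass}
(a) The density $g(y|x)$ is positive and smooth in $y$.
(b) The laws $\pi_f$ are distinct and have positive densities $\pi(x|f)$, smooth in $f$, with respect to a common measure. For no $f$ and no $v\neq0$ is $v'\partial_f\log\pi(x|f)$ almost everywhere constant in $x$.
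(c) The map $\pi\mapsto\pi K$ is one-to-one on probability measures.
\end{assumption}

From now on a model is called \emph{exact} if it is an exact filter for some state-space model and Assumption \ref{ass} holds.

\begin{remark}
Condition (c) holds for every transition $x_{t+1}=c+Bx_t+\eta_t$ with $B$ invertible and with noise whose characteristic function has no zeros. It also holds for every invertible transition matrix. It cannot be dropped from Theorem \ref{th:rep}: if each $K(x,\cdot)$ is a mixture of the same two laws, the filter is one-dimensional whatever $g$ is. It is also essential that $K$ not depend on $y_t$, since otherwise one could take $x_t=f_t$.
\end{remark}

\subsection{Score-driven representation of exact filters}

\begin{theorem}
\label{th:rep}
Let \eqref{eq:od} be exact. Then, outside a null set of states, the observation density is an exponential family of minimal dimension $m\le k$,
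\begin{equation}
g(y|x)=h(y)\exp\{T(y)'\alpha(x)-\psi(x)\}.
\label{eq:expfam}
\end{equation}
Call $\alpha_t=\alpha(x_t)\in\R^m$ the signal, and let $\bar\alpha_t$ and $P_t$ be its mean and variance given $Y_{t-1}$.
\begin{enumerate}
\item[(i)] There is a smooth $k\times m$ matrix $W(f)$ such that, for all $n\ge t$,
\begin{equation}
\E[\alpha_t|Y_n]=\bar\alpha_t+W(f_t)'r_{t-1},\qquad r_{t-1}=\nabla_t+L_t'r_t,\qquad r_n=0,
\label{eq:smoother}
\end{equation}
where $L_t=\partial\Phi(f_t,y_t)/\partial f_t'$. The variance $\Var[\alpha_t|Y_n]$ is given by the backward recursion \eqref{eq:var1}--\eqref{eq:var2}.
\item[(ii)] If $m=k$, a smooth change of coordinates makes $f_t=\bar\alpha_t$. In these coordinates $W(f_t)=P_t$, and
\begin{equation}
f_{t|t}:=\E[\alpha_t|Y_t]=f_t+P_t\nabla_t,\qquad f_{t+1}=\Lambda(f_{t|t})
\label{eq:update}
\end{equation}
for a fixed map $\Lambda$. Moreover $\Lambda(f)=\omega+Bf$ if and only if $\E[\alpha_{t+1}|\alpha_t,Y_t]=\omega+B\alpha_t$.
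\item[(iii)] Let $k=1$, let $p(y|f)$ depend on $f$, and let the model have the form \eqref{eq:sd} with $B\ne0$. Then, after an affine change of the signal and with no change of $f$,
\[
f_t=\E[\alpha_t|Y_{t-1}],\qquad f_{t|t}=f_t+B^{-1}As_t,\qquad P_t=B^{-1}AS_t.
\]
\end{enumerate}
\end{theorem}

\noindent See Appendix \ref{app:rep} for the proof.

Part (i) says that an exact filter always comes with an exact smoother of the same dimension. It covers multi-component models, for which $m<k$. Part (ii) says that, when the filter has the dimension of the signal, the observation can enter only through the score scaled by the predictive variance. The last two formulas of part (iii) are those that \cite{BBCL} adopt as definitions.

\subsection{An exact Student $t$ filter and smoother}
\label{sub:wishart}

Let $d>p-1$ be real and put $\nu=d-p+1$. We write $|\cdot|$ for the determinant and $\succ$ for the positive definite order, and we use the trace inner product on symmetric matrices. For $Q\succ0$ and $D\succeq0$, the noncentral Wishart law $\Wi(d,Q,D)$ has Laplace transform
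\begin{equation}
\E e^{-\tr(UX)/2}=|I+QU|^{-d/2}\exp\{-\tfrac12\tr[U(I+QU)^{-1}D]\},\qquad U\succeq0.
\label{eq:ncw}
\end{equation}
Its density is that of the central law $\Wi(d,Q)$ multiplied by $e^{-\tr(Q^{-1}D)/2}$ and by a ${}_0F_1$ factor that is at least one (\citealt[Section 10.3]{Muirhead}; \citealt{LetacMassam} for real $d$).

Fix $\Omega\succ0$ and an invertible $p\times p$ matrix $B$, and put $M=\sqrt{(d+1)/d}\,B$. Consider the stochastic volatility model with latent precision matrix $X_t$,
\begin{align}
y_t|X_t&\sim N(0,X_t^{-1}),\label{eq:sv1}\\
\tilde X_t&=X_t^{1/2}(I+z_tz_t'/\xi_t)^{-1}X_t^{1/2},\qquad z_t\sim N(0,I),\quad \xi_t\sim\chi^2_\nu,\label{eq:sv2}\\
X_{t+1}|\tilde X_t&\sim\Wi(d,\Omega/d,M\tilde X_tM'),\label{eq:sv3}
\end{align}
with independent draws throughout. Step \eqref{eq:sv2} is the one of \cite{Uhlig94}, and step \eqref{eq:sv3} the one of \cite{GJS}. The state receives no feedback from the observations, and $\E[X_{t+1}|X_t]=\Omega+BX_tB'$.

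Consider also the Student $t$ density with $\nu$ degrees of freedom and its score,
\begin{equation}
p(y|F)=\frac{\Gamma(\frac{d+1}2)\,|F|^{1/2}}{\Gamma(\frac\nu2)(\pi d)^{p/2}}\Big(1+\frac{y'Fy}{d}\Big)^{-\frac{d+1}2},
\qquad
\nabla_t=\frac12\Big(F_t^{-1}-\frac{(d+1)\,y_ty_t'}{d+y_t'F_ty_t}\Big),
\label{eq:t}
\end{equation}
together with the score-driven recursion
\begin{equation}
F_{t|t}=F_t+\frac2dF_t\nabla_tF_t,\qquad F_{t+1}=\Omega+BF_{t|t}B'.
\label{eq:tgas}
\end{equation}

\begin{theorem}
\label{th:wishart}
Let $X_1\sim\Wi(d,F_1/d)$ with $F_1\succ0$.
\begin{enumerate}
\item[(i)] The model \eqref{eq:t}--\eqref{eq:tgas} is an exact filter for \eqref{eq:sv1}--\eqref{eq:sv3}, and Assumption \ref{ass} holds. With $C_t=F_{t|t}/(d+1)$,
\[
X_t|Y_{t-1}\sim\Wi(d,F_t/d),\qquad X_t|Y_t\sim\Wi(d+1,C_t).
\]
\item[(ii)] With $L_t=M\{I-F_ty_ty_t'/(d+y_t'F_ty_t)\}$ and $R_n=0$,
\begin{equation}
\E[X_t|Y_n]=F_t+\frac2dF_tR_{t-1}F_t,\qquad R_{t-1}=\nabla_t+L_t'R_tL_t.
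\label{eq:tsmooth}
\end{equation}
Put $J_t=d\,C_tM'F_{t+1}^{-1}$. For $t<n$, given $Y_n$ and $X_{t+1},\dots,X_n$, the state $X_t$ is the sum of a $\Wi(d,C_t-J_tMC_t,J_tX_{t+1}J_t')$ matrix and of $ww'$, with $w\sim N(0,C_t)$ independent.
\item[(iii)] If the spectral radius of $B$ is below one, $X_t$ is geometrically ergodic. In the stationary model, the law of $X_t$ given $y_{t-1},y_{t-2},\dots$ is $\Wi(d,F_t/d)$ for a stationary solution $F_t$ of \eqref{eq:tgas}. A solution started from any other positive definite matrix converges to it almost surely, with exponentially decaying relative error.
\end{enumerate}
\end{theorem}

\noindent See Appendix \ref{app:wishart} for the proof.

Maximizing the score-driven likelihood is therefore exact maximum likelihood for the latent model. For given static parameters the confidence bands are exact too. By the Schur complement property of the Wishart law, the latent variance $c'X_t^{-1}c$ of a portfolio $c$ satisfies
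\[
\frac{d\;c'F_t^{-1}c}{c'X_t^{-1}c}\,\Big|\,Y_{t-1}\sim\chi^2_\nu,\qquad
\frac{(d+1)\,c'F_{t|t}^{-1}c}{c'X_t^{-1}c}\,\Big|\,Y_t\sim\chi^2_{\nu+1}.
\]
Smoothed bands follow from part (ii), which yields an independent draw of the whole path in one backward pass.

\section{Classification of exact filters}
\label{sec:class}

\subsection{Location and scale models}

The EGB2 density with shape parameters $a,b>0$ is, up to location and scale,
\begin{equation}
q(x)\propto e^{ax}(1+e^x)^{-a-b}.
\label{eq:egb2}
\end{equation}

\begin{theorem}
\label{th:loc}
Let $k=1$, $\mathcal Y=\R$ and $p(y|f)=q(y-\ell(f))$, where $q$ is a smooth positive density and the link $\ell$ is smooth with $\ell'\neq0$.
\begin{enumerate}
\item[(i)] A density $q$ occurs in an exact model, for some recursion $\Phi$, if and only if it is Gaussian or EGB2.
\item[(ii)] A score-driven model \eqref{eq:sd} with $S_t=\I_t^{-1}$ and $0<B<1$ is exact if and only if, after affine changes of $y$ and $f$, one of the following holds:
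\begin{enumerate}
\item[(a)] $q$ is standard normal, $f=\ell$ and $0<A<B$;
\item[(b)] $q$ is \eqref{eq:egb2}, $f=e^{-\ell}$, $\omega\ge0$ and $A/B=a/(a+b+1)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\noindent See Appendix \ref{app:loc} for the proof.

Case (a) is the steady-state Kalman filter. In case (b) the recursion is
\begin{equation}
f_{t+1}=\omega+B\,\frac{a+b}{b}\,\frac{f_t}{1+f_te^{y_t}}.
\label{eq:gb2rec}
\end{equation}
Scale models for positive data reduce to location models by taking logarithms. The admissible scale families are thus the lognormal and the generalized beta of the second kind, which includes the $F$, Burr and log-logistic distributions. Symmetric scale models are covered as well, because an exact filter for $y_t$ with an even recursion is an exact filter for $\log y_t^2$. The Student $t$ corresponds to $a=1/2$ and $b=\nu/2$.

\subsection{Covariance models}

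\begin{theorem}
\label{th:cov}
Let $\mathcal Y=\R^p$ and $p(y|F)=|F|^{1/2}\exp\rho(y'Fy)$, where $F$ ranges over a connected open set of positive definite matrices, $\rho$ is smooth on $[0,\infty)$ and $\rho'(0)\ne0$.
\begin{enumerate}
\item[(i)] Such a density occurs in an exact model, for some recursion $\Phi$, if and only if it is a Student $t$ with finite degrees of freedom.
\item[(ii)] Let $p\ge2$, and let $f$ be either $F$ or $F^{-1}$, ranging over all positive definite matrices. Let
\begin{equation}
f_{t+1}=\Omega+\mathcal B[f_t]+\mathcal A\big[S_{f_t}[\nabla_t]\big],\qquad S_f[\Delta]=c_1f\Delta f+c_2\tr(f\Delta)f,
\label{eq:mgas}
\end{equation}
where $\Omega\succ0$, $c_1,c_2\in\R$, and $\mathcal A,\mathcal B$ are arbitrary linear maps of symmetric matrices. The model is exact if and only if $f=F$ and, after multiplying $F$ by a constant, it is \eqref{eq:t}--\eqref{eq:tgas} for some $d>p-1$ and some invertible $B$. In that case $c_2=0$.
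\end{enumerate}
\end{theorem}

\noindent See Appendix \ref{app:cov} for the proof.

The scalings in \eqref{eq:mgas} include the inverse information of every elliptical density. The Gaussian one has $c_2=0$, while that of the Student $t$ (\citealt{GAS2}) has $c_2\ne0$. For $p\geq2$, an exact model therefore combines the Student $t$ score with the Gaussian scaling. Table \ref{tab} applies the two theorems to familiar specifications.

\begin{table}[htbp]
\centering\small
\begin{tabular}{lll}
\toprule
Predictive density & Recursion & Exact\\
\midrule
Gaussian location & score-driven, $0<A<B$ & yes\\
Student $t$ location & any & no\\
Gaussian variance or covariance & any & no\\
Exponential, gamma or Weibull scale & any & no\\
Student $t$ scale & Beta-$t$-GARCH, Beta-$t$-EGARCH & no\\
Student $t$ scale & precision link, $A/B=1/(\nu+3)$ & yes\\
Multivariate Student $t$ & \eqref{eq:mgas} for the covariance & no\\
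Multivariate Student $t$ & \eqref{eq:tgas} for the precision & yes\\
\bottomrule
\end{tabular}
\caption{Exactness of some observation-driven models under Assumption \ref{ass}. The scalar score-driven recursions have $S_t=\I_t^{-1}$ and $0<B<1$.}
\label{tab}
\end{table}

\section{Mean square error analysis}
\label{sec:mse}

The smoother of \cite{BBCL} differs from \eqref{eq:smoother}: it replaces $L_t$ by its conditional mean, and each score carries its own scaling. For $k=1$ and $S_t=\I_t^{-1}$ it is
\[
\hat f_t=f_t+\gamma\sum_{j=0}^{n-t}(B-A)^js_{t+j},\qquad\gamma=A/B.
\]
In an exact model it is the best smoother that is linear in the scaled scores.

\begin{prop}
\label{prop:mse}
In the setting of Theorem \ref{th:rep}(iii), let $S_t=\I_t^{-1}$, and let $(\alpha_t,f_t,y_t)$ be stationary with $\E\alpha_t^2<\infty$. Then $\hat f_t-f_t$ is the orthogonal projection of $\alpha_t-f_t$ on $s_t,\dots,s_n$. With $\bar P=\E(\alpha_t-f_t)^2$,
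\[
\E(\alpha_t-f_{t|t})^2=(1-\gamma)\bar P,\qquad
\E(\alpha_t-\hat f_t)^2=\Big(1-\gamma\sum_{j=0}^{n-t}(B-A)^{2j}\Big)\bar P.
\]
\end{prop}

\noindent See Appendix \ref{app:mse} for the proof.

In a long sample, a relative gain $\gamma$ from updating thus implies a gain $\gamma/\{1-B^2(1-\gamma)^2\}$ from smoothing. \cite{BBCL} report updating gains of 8.81, 4.74, 3.52 and 7.72 per cent for states with persistence $0.98$. The formula turns these into 43.8, 36.9, 33.2 and 42.4 per cent, against their simulated 44.05, 36.34, 31.82 and 41.45. Their designs are not exact, so this agreement is an observation and does not follow from the proposition.

\section{Conclusions}
\label{sec:concl}

Exact finite-dimensional filters update and smooth through the score, and the Kalman filter is not the only score-driven model among them. For location, scale and covariance families the list is short and explicit. It contains a stationary multivariate stochastic volatility model that can be estimated, filtered and smoothed without simulation.

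Exactness has a cost. In the Student $t$ model one parameter governs both the tails and the gain, and Theorems \ref{th:loc} and \ref{th:cov} show that no choice of latent model removes this restriction within the classes considered. The other models in these classes, including several in common use, can only be approximate filters under Assumption \ref{ass}. Our results do not cover discrete observations or transitions with leverage. For other parameterizations of a covariance matrix, such as the hyperspherical one, Theorem \ref{th:cov} determines the density but not the recursion.

\appendix

\section{Proof of Theorem \ref{th:rep}}
\label{app:rep}

We use the following elementary fact. Let $\phi(x,\lambda)$ and $e_1(x,\lambda),\dots,e_j(x,\lambda)$ be smooth in $\lambda$, with $1,e_1,\dots,e_j$ linearly independent modulo null sets for each $\lambda$. If $\phi(\cdot,\lambda)$ lies in their span for a dense set of $\lambda$, then it does so for all $\lambda$, outside one null set and with smooth coefficients. To see this, discard the null sets belonging to a countable dense set of such $\lambda$. Near any $\lambda_0$, solve for the coefficients at $j+1$ states where the basis is independent, and extend the identity by continuity.

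\paragraph{The observation density.} If $\Phi(f,y)=\Phi(\tilde f,y)$, Assumption \ref{ass}(c) gives $\pi_f^y=\pi_{\tilde f}^y$, hence $f=\tilde f$. So $\Phi(\cdot,y)$ is one-to-one. By the constant rank theorem, $\partial\Phi/\partial f'$ is nonsingular on a dense set of points $(f,y)$. At such a point there is a smooth $\tau(z)$, defined for $z$ near $y$, with $\tau(y)=f$ and $\Phi(\tau(z),y)=\Phi(f,z)$. By (c) again,
\[
g(y|x)\,\pi(x|\tau(z))\propto g(z|x)\,\pi(x|f)
\]
as functions of $x$, almost everywhere. Take logarithms and differentiate at $z=y$ along sequences. Modulo constants, each component of $\partial_y\log g(y|\cdot)$ lies in the span of the components of $\partial_f\log\pi(\cdot|f)$. By the fact above, this holds for all $(f,y)$.

As $y$ varies, the components of $\partial_y\log g(y|\cdot)$ therefore span, modulo constants, a space of dimension $m\le k$. Let $\alpha$ be a basis. Integration in $y$ gives \eqref{eq:expfam} with smooth $h$ and $T$. There are also smooth $W$ and $c_0$ with
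\begin{equation}
W(f)'\partial_f\log\pi(x|f)=\alpha(x)+c_0(f).
\label{eq:key}
\end{equation}

\paragraph{Part (i).} Fix $c\in\R^m$ and let $\varphi_s$ be the local flow of the vector field $W(f)c$. By \eqref{eq:key}, $\pi_{\varphi_s(f)}\propto e^{sc'\alpha}\pi_f$. Let $\mathcal L(f)=\prod_{j=t}^np(y_j|f_j)$, with the recursion started from $f_t=f$. By \eqref{eq:exact}, $\mathcal L(f)$ is the $\pi_f$-integral of the density of $y_t,\dots,y_n$ given $x_t$. Hence, for small $|s|$,
\[
\E[e^{sc'\alpha_t}|Y_n]=\E[e^{sc'\alpha_t}|Y_{t-1}]\;\mathcal L(\varphi_s(f_t))/\mathcal L(f_t)<\infty.
\]
By the chain rule, $r_{t-1}=\partial\log\mathcal L/\partial f$ obeys the recursion in \eqref{eq:smoother}. The first logarithmic derivative at $s=0$ gives the mean. The second gives, with $W$ and its derivative evaluated at $f_t$,
\begin{align}
c'\Var[\alpha_t|Y_n]c&=c'P_tc-c'W'N_{t-1}Wc+r_{t-1}'\frac{\partial(Wc)}{\partial f'}Wc,\label{eq:var1}\\
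N_{t-1}&=-\frac{\partial\nabla_t}{\partial f_t'}+L_t'N_tL_t-\sum_{i=1}^kr_{t,i}\frac{\partial^2\Phi_i(f_t,y_t)}{\partial f_t\partial f_t'},\qquad N_n=0,\label{eq:var2}
\end{align}
where $N_{t-1}$ is minus the Hessian of $\log\mathcal L$.

\paragraph{Part (ii).} If $m=k$, then $W$ is invertible by \eqref{eq:key}. Integrating \eqref{eq:key} gives
\[
\pi_f=e^{\theta'\alpha-\kappa(\theta)}\mu,\qquad\partial\theta/\partial f'=W^{-1},
\]
where $\mu$ is a fixed member of the family. Since the $\pi_f$ are distinct, $f\mapsto\theta$ is a diffeomorphism onto an open set $\Theta$, and we also write $\pi_\theta$. Put $\tilde\pi_u=e^{u'\alpha-\psi-\tk(u)}\mu$, with $\tk$ the log normalizing constant. Then
\begin{equation}
\pi_f^y=\tilde\pi_{\theta+T(y)},\qquad
\log p(y|f)=\log h(y)+\tk(\theta+T(y))-\kappa(\theta).
\label{eq:pred}
\end{equation}
Thus $\Phi$ depends on $(f,y)$ only through $u=\theta+T(y)$, and
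\begin{equation}
\tilde\pi_uK=\pi_{G(u)},\qquad u\in\mathcal U=\Theta+T(\mathcal Y).
\label{eq:G}
\end{equation}
The set $\mathcal U$ is open and connected. The map $G$ is smooth and one-to-one, hence open.

The Hessians of $\kappa$ and $\tk$ are positive definite on the interiors of their convex domains, so the gradients $D\kappa$ and $D\tk$ are one-to-one. We may therefore take $f=D\kappa(\theta)$, and then $W=D^2\kappa=P$. Part (i) with $n=t$ gives $f_{t|t}$, and $\Lambda=D\kappa\circ G\circ(D\tk)^{-1}$.

The density ratios of the laws $\tilde\pi_u$ are functions of $\alpha$. Hence $\E[\alpha_{t+1}|\alpha_t,Y_t]=\beta(\alpha_t)$ for a fixed function $\beta$. The map $\Lambda$ equals $\omega+Bf$ if and only if $\int(\beta(\alpha)-\omega-B\alpha)\,d\tilde\pi_u=0$ on $\mathcal U$. By uniqueness of Laplace transforms, this means $\beta(\alpha)=\omega+B\alpha$.

\paragraph{Part (iii).} Here $m=1$, since $m=0$ would make $p(y|f)$ free of $f$. By \eqref{eq:sd} and \eqref{eq:pred},
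\[
\Phi=b_0(\theta)+b_1(\theta)\tk'(u),\qquad b_1=AS\,\frac{d\theta}{df},\qquad b_0=\omega+Bf-b_1\kappa'(\theta).
\]
For nearby values of $\theta$, the intervals $\theta+T(\mathcal Y)$ overlap in a nondegenerate interval. There $\Phi$ is a function of $u$ alone and $\tk'$ is not constant. So $b_0$ and $b_1$ are locally constant, hence constant, and $b_1\neq0$ because $B\ne0$. Replace $\alpha$ by $(b_0-\omega+b_1\alpha)/B$. Its predictive mean is $f$, and $\Phi=\omega+Bf_{t|t}$. Comparing with \eqref{eq:update} gives $AS=BP$. \qed

\medskip
The next lemma will be used to exclude densities that have the form \eqref{eq:pred} but admit no transition kernel.

\begin{lemma}
\label{lem:entire}
Let $m=k$. If $\tk$ agrees on a nonempty open set with an entire function, then $\tk$ and $\kappa$ are finite and real-analytic on $\R^k$.
\end{lemma}

\begin{proof}
A finite endpoint of the interval of convergence of the Laplace transform of a positive measure is a singular point (\citealt[Chapter II, Section 5]{Widder}). Applied to $e^{\tk}$ along lines, this shows that $\tk$ is finite everywhere. Thus $\int(d\tilde\pi_v/d\tilde\pi_u)^s\,d\tilde\pi_u<\infty$ for $u,v\in\mathcal U$ and $s>1$. By Jensen's inequality, this integral does not increase when $K$ is applied to both laws. By \eqref{eq:G}, $\kappa$ is then finite at $G(u)+s(G(v)-G(u))$. These points cover $\R^k$, because $G(\mathcal U)$ is open.
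\end{proof}

\section{Proof of Theorem \ref{th:wishart}}
\label{app:wishart}

\paragraph{Part (i).} Let $X_t|Y_{t-1}\sim\Wi(d,F_t/d)$. Multiplying by the Gaussian density gives the predictive density \eqref{eq:t} and the posterior $\Wi(d+1,C)$, with $C=(dF_t^{-1}+y_ty_t')^{-1}$. By the Sherman--Morrison formula,
\[
(d+1)C=\frac{d+1}{d}\Big(F_t-\frac{F_ty_ty_t'F_t}{d+y_t'F_ty_t}\Big)=F_{t|t}.
\]

We recall the argument of \cite{Uhlig94}. Take independent $\tilde X\sim\Wi(d,C)$ and $w\sim N(0,C)$, and put $X=\tilde X+ww'$ and $e=X^{-1/2}w$. The density of $(X,e)$ is proportional to
\[
|X|^{(d-p)/2}\exp\{-\tfrac12\tr(C^{-1}X)\}\,(1-e'e)^{\nu/2-1}.
\]
So $X\sim\Wi(d+1,C)$, and $e$ is independent of $X$ with the law of $z_t/\sqrt{z_t'z_t+\xi_t}$. Also $\tilde X=X^{1/2}(I-ee')X^{1/2}$, which is \eqref{eq:sv2}. Hence $(X_t,\tilde X_t)$ given $Y_t$ has the law of $(X,\tilde X)$. With $Q=\Omega/d$, Eq.~\eqref{eq:ncw} gives
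\begin{align*}
\E[e^{-\tr(UX_{t+1})/2}|Y_t]&=|I+QU|^{-d/2}\,|I+MCM'U(I+QU)^{-1}|^{-d/2}\\
&=|I+(Q+MCM')U|^{-d/2}.
\end{align*}
Since $d(Q+MCM')=F_{t+1}$, Eq.~\eqref{eq:exact} holds.

Conditions (a) and (b) of Assumption \ref{ass} are immediate. For (c), let $X_t$ have any law. By \eqref{eq:ncw}, the law of $X_{t+1}$ determines the Laplace transform of $\tilde X_t$ on the open set $\{M'(U^{-1}+Q)^{-1}M:U\succ0\}$, hence its law. Put $\Sigma=X_t^{-1}$ and $\tilde\Sigma=\tilde X_t^{-1}=\Sigma+vv'$, where $v=\Sigma^{1/2}z_t/\sqrt{\xi_t}$. Given $\Sigma$, the density of $v$ is $c\,|\Sigma|^{d/2}|\tilde\Sigma|^{-(d+1)/2}$ for a constant $c$. Therefore, for $U\succ0$,
\[
\E\big[|\tilde\Sigma|^{(d+1)/2}e^{-\tr(U\tilde\Sigma)}\big]=c\,\pi^{p/2}|U|^{-1/2}\,\E\big[|\Sigma|^{d/2}e^{-\tr(U\Sigma)}\big].
\]
Thus the law of $\tilde X_t$ determines that of $X_t$.

\paragraph{Part (ii).} The signal is $X_t$ and the natural parameter is $\theta=-\frac d2F^{-1}$, so $P_t$ is the map $\Delta\mapsto\frac2dF_t\Delta F_t$. The recursion can be written
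\begin{equation}
F_{t+1}=\Omega+M(F_t^{-1}+y_ty_t'/d)^{-1}M',
\label{eq:ric}
\end{equation}
and its derivative is $\Delta\mapsto L_t\Delta L_t'$. Theorem \ref{th:rep} gives \eqref{eq:tsmooth}.

Let $\zeta\sim N(0,C_t)$ and $\zeta_+|\zeta\sim N(M\zeta,Q)$. By \eqref{eq:ncw}, the joint Laplace transform of $(\tilde X_t,X_{t+1})$ given $Y_t$ is the $d$-th power of that of $(\zeta\zeta',\zeta_+\zeta_+')$. Gaussian conditioning gives $\zeta|\zeta_+\sim N(J_t\zeta_+,C_t-J_tMC_t)$. Computing the same transform in this order shows that $\tilde X_t$, given $X_{t+1}$ and $Y_t$, has the stated noncentral law. By part (i), $X_t-\tilde X_t$ is independent of $(\tilde X_t,X_{t+1})$ given $Y_t$ and has the law of $ww'$. Later states and observations are independent of $X_t$ given $X_{t+1}$ and $Y_t$.

\paragraph{Part (iii).} Let $H=\sum_{j\ge0}(B')^jB^j$. Then
\[
\E[\tr(HX_{t+1})|X_t]=\tr(H\Omega)+\tr(HX_t)-\tr X_t,
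\]
which is a geometric drift condition. Since $\tilde X_t\preceq X_t$, on each set $\{\tr(HX_t)\le R\}$ the transition density is bounded below by a positive multiple of the $\Wi(d,Q)$ density. Drift and minorization give geometric ergodicity (\citealt[Chapter 15]{MT}).

Under \eqref{eq:t}--\eqref{eq:tgas}, $F_t$ is a Feller chain on the closed set $\{F\succeq\Omega\}$ with $\E[F_{t+1}|F_t]=\Omega+BF_tB'$. Its means are bounded, so it has an invariant law. Draw $F_1$ from this law and $X_1|F_1\sim\Wi(d,F_1/d)$. By part (i), $(F_t,X_t,y_t)$ is stationary, and we extend it to all integer times. Given all earlier $F_j$ and $y_j$, the law of $X_t$ is $\Wi(d,F_t/d)$.

Let $F_t^*$ be another solution of \eqref{eq:ric}, and let $\varepsilon_t$ be the least $\varepsilon\geq0$ with $(1-\varepsilon)F_t\preceq F_t^*\preceq(1+\varepsilon)F_t$. The map $F\mapsto(F^{-1}+yy'/d)^{-1}$ preserves these inequalities. Hence $\pm(F^*_{t+1}-F_{t+1})\preceq\varepsilon_t(F_{t+1}-\Omega)$, and
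\[
\varepsilon_{t+1}\le\{1-\lambda_{\min}(F_{t+1}^{-1}\Omega)\}\,\varepsilon_t.
\]
The factors are stationary and strictly below one. By the ergodic theorem their products decay exponentially, both forward and backward in time. Starting from $F^*_{-j}=\Omega$ gives $\varepsilon_{-j}\le1$. Letting $j\to\infty$ then shows that $F_t$ is a function of past observations. \qed

\section{Proof of Theorem \ref{th:loc}}
\label{app:loc}

\paragraph{Necessity in (i).} We have $m=k=1$. Use $\ell$ as the coordinate, and choose the sign of $\alpha$ so that $\theta'(\ell)>0$. By \eqref{eq:pred},
\begin{equation}
\log q(y-\ell)=\log h(y)+\tk(u)-\kappa(\theta(\ell)),\qquad u=\theta(\ell)+T(y).
\label{eq:loc0}
\end{equation}
Put $w=-(\log q)''$. The mixed derivative in $y$ and $\ell$ is
\begin{equation}
w(y-\ell)=\tk''(u)\,\theta'(\ell)\,T'(y).
\label{eq:loc1}
\end{equation}
The sign of $w(y-\ell)$ is that of $T'(y)$ for all $\ell$ in an open interval. So the sign of $w$ is locally constant, hence constant. Since $q$ is integrable, $w>0$ and $T'>0$. Take logarithms in \eqref{eq:loc1}, take the mixed derivative again, and divide by \eqref{eq:loc1}:
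\[
-\frac{(\log w)''}{w}(y-\ell)=\frac{(\log\tk'')''}{\tk''}(u).
\]
The operator $\partial_y+\partial_\ell$ annihilates the left side, while it sends $u$ to $\theta'+T'>0$. Both sides therefore equal a constant $C$, and $v=\log w$ solves Liouville's equation $v''=-Ce^v$ on $\R$. The quantity $(v')^2+2Ce^v$ is constant.

If $C<0$, then $v$ is strictly convex and this first integral makes it explode at a finite point, which is impossible. If $C>0$, the solutions are
\[
w(x)=\frac{2c^2}{C}\frac{e^{c(x-x_0)}}{(1+e^{c(x-x_0)})^2},\qquad c>0,\quad x_0\in\R.
\]
Two integrations give the EGB2 density, with $a,b>0$ by integrability.

If $C=0$, then $\log w$ is affine and $\tk''(u)\propto e^{\delta u}$ for some $\delta$. A constant $w$ gives the Gaussian density. Otherwise an affine change of $y$ lets us assume from the outset that $q(x)\propto\exp(ax-e^x)$ with $a>0$. We exclude this case. By Lemma \ref{lem:entire}, $\kappa$ and $\tk$ are analytic on $\R$. Separating variables in \eqref{eq:loc1} gives
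\[
e^{\delta T}T'=b_1e^y,\qquad e^{-\ell}=b_2e^{\delta\theta}\theta',\qquad b_1,b_2>0.
\]
The first equation holds on the whole line, and the integral of its right side diverges at $+\infty$. Hence $\delta\ge0$. By the second, $\lambda=e^{-\ell}$ satisfies $d\lambda/d\theta=-b_2e^{\delta\theta}$, so its analytic continuation decreases to zero at a finite $\theta_*$. But \eqref{eq:loc0} at $y=0$ reads
\[
\kappa(\theta)=\tk(\theta+T(0))+\lambda-a\log\lambda+\text{const}.
\]
This identity continues up to $\theta_*$, where the right side diverges, a contradiction.

\paragraph{Necessity in (ii).} By Theorem \ref{th:rep}(iii) we may take $f=\kappa'(\theta)$, and $P\I=A/B$. Put $\xi(\ell)=1/\theta'(\ell)$, $\eta(y)=1/T'(y)$, $\sigma=(\log q)'$ and $I_0=\int\sigma^2q$. Then $P=\xi f'(\ell)$ and $\I=I_0/f'(\ell)^2$, so
\begin{equation}
I_0\,\xi(\ell)=(A/B)\,f'(\ell).
\label{eq:fisher}
\end{equation}
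The operator $\eta\partial_y-\xi\partial_\ell$ annihilates $u$. Applied to \eqref{eq:loc0}, it gives
\begin{equation}
\{\xi(\ell)+\eta(y)\}\,\sigma(y-\ell)=f(\ell)+\zeta(y),\qquad\zeta=\eta\,(\log h)'.
\label{eq:loc2}
\end{equation}

If $q$ is standard normal, the mixed derivative of \eqref{eq:loc2} gives $\eta'(y)=\xi'(\ell)$. Thus $\eta$ is affine and positive on $\R$, so $\eta$ and $\xi$ are constant. By \eqref{eq:fisher}, $f$ is affine in $\ell$. With $f=\ell$, the predictive variance is $P=A/B$ and the expected posterior variance is $P-P^2$. Both are positive, which gives (a).

If $q$ is \eqref{eq:egb2}, put $s=e^\ell$ and $z=e^y$. Then $\sigma=(as-bz)/(s+z)$ and $I_0=ab/(a+b+1)$, and \eqref{eq:loc2} becomes
\[
s\{(a\xi-f)+(a\eta-\zeta)\}=z\{(b\xi+f)+(b\eta+\zeta)\}.
\]
The mixed derivative in $s$ and $z$ shows that $b\xi+f$ is affine in $s$ and $a\eta-\zeta$ is affine in $z$, with a common slope $(a+b)c_1$. Dividing by $sz$ first shows that $a\xi-f$ is affine in $1/s$ and $b\eta+\zeta$ is affine in $1/z$, with a common slope $(a+b)c_2$. After a translation of $f$,
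\[
\xi=c_0+c_1s+c_2/s,\qquad\eta=\tilde c_0+c_1z+c_2/z,\qquad f=ac_1s-bc_2/s.
\]
Since $\eta>0$ for all $z>0$, we have $c_1,c_2\ge0$. Eq.~\eqref{eq:fisher} forces $c_0=0$ and $c_1c_2(a-b)=0$.

If $c_1=0$, then $f\propto e^{-\ell}$ and $A/B=I_0/b=a/(a+b+1)$. The recursion is \eqref{eq:gb2rec}, and letting $y_t\to\infty$ shows that $\omega\ge0$. This is (b). The case $c_2=0$ reduces to it through $y\mapsto-y$.

It remains to exclude $c_1c_2>0$ with $a=b$. Put $R^2=4a^2c_1c_2$. Using $\kappa'=f$, $\tk'=f-\xi\sigma=2a(c_1sz-c_2)/(s+z)$ and $\partial_\theta=\xi s\,\partial_s$, we find
\[
\kappa''=\frac{(\kappa')^2+R^2}{a},\qquad\tk''=\frac{(\tk')^2+R^2}{2a}.
\]
The first equation identifies the law of $\alpha$ as a generalized hyperbolic secant law, whose support is $\R$ (\citealt{Morris}). For an interval $J$, Eq.~\eqref{eq:G} shows that $e^{\tk(u)}\pi_{G(u)}(\alpha\in J)$ is the Laplace transform of a positive measure, so it is log-convex. Divide by $\mu(\alpha\in J)$ and shrink $J$ to a point $x$. It follows that $\tk(u)+xG(u)-\kappa(G(u))$ is convex in $u$ for every real $x$. Hence $G'$ is constant. Differentiating $\kappa'(G(u))=\omega+B\tk'(u)$ now gives
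\[
2G'\{(\omega+Bv)^2+R^2\}=B(v^2+R^2)
\]
for all $v=\tk'(u)$ in an interval. This forces $\omega=0$ and $B^2=1$, contrary to the hypothesis.

\paragraph{Sufficiency.} In case (a) put $P=A/B$, and take the linear Gaussian model with autoregressive coefficient $B$, intercept $\omega$, measurement variance $1-P$ and state noise variance $P-B^2P(1-P)>0$. Its steady-state Kalman filter is the given model.

In case (b) we use the scalar form of the construction in Section \ref{sub:wishart}. Let $e^{y_t}$ be gamma with shape $a$ and rate $x_t$. Put $\beta=B(a+b)/b$, and let $\tilde x_t$ be $x_t$ times an independent $\mathrm{Beta}(b,a)$ variable. Let $x_{t+1}$ be gamma with shape $b+N$ and scale $\omega$, where $N$ is Poisson with mean $\beta\tilde x_t/\omega$. If $\omega=0$, set $x_{t+1}=\beta\tilde x_t$.

Let $\pi_f$ be gamma with shape $b$ and scale $f$. The predictive density is then $q(y+\log f)$, and the posterior is gamma with shape $a+b$ and scale $\tilde f=f/(1+fe^y)$. The beta step lowers the shape to $b$. The Laplace transform of $x_{t+1}$ is
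\[
(1+\omega v)^{-b}\Big(1+\frac{\beta\tilde fv}{1+\omega v}\Big)^{-b}=\{1+(\omega+\beta\tilde f)v\}^{-b},
\]
which is \eqref{eq:gb2rec}. The beta step is one-to-one on laws, because the characteristic function of the logarithm of a beta variable has no zeros. The second step is one-to-one by uniqueness of Laplace transforms. Both models satisfy Assumption \ref{ass}, and they also prove sufficiency in (i). \qed

\section{Proof of Theorem \ref{th:cov}}
\label{app:cov}

Sufficiency in both parts follows from Theorem \ref{th:wishart}. Assume that the model is exact, with $k=p(p+1)/2$.

\paragraph{The signal has dimension $k$.} Normalize $T(0)=0$. Let $\kappa_F$ be the cumulant function of $\alpha$ under the posterior $\pi_F^0$, which is finite near zero by Appendix \ref{app:rep}. With $H=\log h-\log h(0)$,
\[
\rho(y'Fy)-\rho(0)=H(y)+\kappa_F(T(y)).
\]
The score is even in $y$. By Theorem \ref{th:rep}(i), so is the posterior mean $D\kappa_F(T(y))$, and hence so is $T$ near zero. Thus $T(y)=T_2[yy']+O(\|y\|^4)$ for a linear map $T_2$ from symmetric matrices to $\R^m$. The terms of second order in $y$ give
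\[
\rho'(0)F=H_2+T_2^*D\kappa_F(0),
\]
where $H_2$ is constant and $*$ denotes the adjoint. Since $F$ ranges over an open set, $T_2^*$ is onto. So $m=k$ and $T_2$ is invertible.

Replace $\alpha$ by the symmetric matrix $H_2+T_2^*\alpha$, adjusting $T$ and $h$. Then $D\tk(\theta)=\rho'(0)F$, and \eqref{eq:pred} gives
\begin{align}
\rho(y'Fy)-\rho(0)&=H(y)+\tk(\theta+T(y))-\tk(\theta),\label{eq:c1}\\
\kappa(\theta)&=\tk(\theta)-\tfrac12\log|F|+\text{const}.\label{eq:c2}
\end{align}
Define $F(u)=D\tk(u)/\rho'(0)$ throughout the interior of the domain of $\tk$. Its derivative $V$ at $\theta$ is a self-adjoint definite operator on symmetric matrices. Put $\varrho=(\rho-\rho(0))/\rho'(0)$. The gradient of \eqref{eq:c1} in $\theta$ is
\begin{equation}
F(\theta+T(y))=F+\varrho'(y'Fy)\,V[yy'].
\label{eq:c3}
\end{equation}

\paragraph{The density is Student $t$ or Gaussian.} Fix $e$ with $e'Fe=1$, and put $\lambda=\tr(ee'V[ee'])\ne0$. Take $y=\sqrt a\,e$ and $z=\sqrt b\,e$ with $a,b\geq0$ small. Use \eqref{eq:c1} and \eqref{eq:c3} to compute $\tk(\theta+T(y)+T(z))-\tk(\theta)$ in the two possible orders. The terms in $H$ cancel, leaving
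\[
\varrho(a)+\varrho\big(b+\lambda ab\,\varrho'(a)\big)=\varrho(b)+\varrho\big(a+\lambda ab\,\varrho'(b)\big).
\]
Differentiate twice in $b$ at $b=0$, using $\varrho'(0)=1$:
\[
\varrho''(0)\{1+\lambda a\varrho'(a)\}^2=\varrho''(0)+\lambda^2a^2\varrho''(a)+2\lambda a\varrho'(a)\varrho''(0).
\]
Hence $\varrho''=\varrho''(0)(\varrho')^2$, and $(1+ca)\varrho'(a)=1$ for small $a$, with $c=-\varrho''(0)$.

The right side of \eqref{eq:c1} is analytic in $\theta$, and $\theta\mapsto F$ is an analytic diffeomorphism. So $\rho$ is analytic on $(0,\infty)$, and the last identity holds for all $a>0$. It follows that $c\ge0$. If $c>0$, then $e^{\rho(a)}$ is proportional to a power of $1+ca$, and integrability makes the density a Student $t$. If $c=0$, it is Gaussian.

\paragraph{The Gaussian density is impossible.} In this case $\varrho'=1$, $\rho'(0)<0$ and $V$ is negative definite. By \eqref{eq:c3}, each entry $\phi$ of $F(\cdot)$ satisfies
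\[
\phi(\theta+T(y))=\phi(\theta)+y'D\phi(\theta)y.
\]
Expanding at $y=0$ gives differential equations $R_j(\partial)\phi=0$ with constant coefficients. The polynomials $R_j(Z)$ are the Taylor coefficients in $y$ of $\exp\{\tr(ZT(y))\}-1-y'Zy$.

A complex symmetric common zero $Z$ of the $R_j$ satisfies $\tr(ZT(y))=\log(1+y'Zy)$ as formal power series. For distinct nonzero $Z_1,\dots,Z_N$, the series $\log(1+y'Z_iy)$ are linearly independent. Indeed, one can restrict them to a direction $e$ for which the numbers $e'Z_ie$ are distinct and nonzero, and use a Vandermonde determinant. Since $\tr(ZT(y))$ is linear in $Z$, there are at most $k$ nonzero common zeros.

By Hilbert's Nullstellensatz, the ideal generated by the $R_j$ then contains a nonzero polynomial in each single coordinate of $Z$. So $\phi$ solves an ordinary differential equation with constant coefficients in each coordinate, and on a box it is an exponential polynomial. Lemma \ref{lem:entire} applies. By \eqref{eq:c2}, $|F(u)|$ is a positive multiple of $e^{2(\tk(u)-\kappa(u))}$ on $\Theta$, and by analytic continuation on all of $\R^k$. It never vanishes, so $F(u)\succ0$ everywhere. But \eqref{eq:c3} gives
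\[
y'F(\theta+T(y))y=y'Fy+\tr(yy'V[yy'])<0
\]
for large $y$. This contradiction proves (i).

\paragraph{The link and the scaling.} We turn to (ii). Rescale $F$ so that $p(y|F)\propto|F|^{1/2}(1+y'Fy)^{-(d+1)/2}$ with $d>p-1$, and put $w=y/\sqrt{1+y'Fy}$. The score with respect to $F$ is $\frac12(F^{-1}-(d+1)ww')$. For either link, the right side of \eqref{eq:mgas} is therefore affine in $ww'$.

At $y=0$ the scaled score is a constant multiple of $f$. So $\Phi(f,0)=\Omega+\mathcal M[f]$ for a linear map $\mathcal M$, which is invertible because $\Phi(\cdot,0)$ is one-to-one. Recall that $\Phi$ depends only on $\theta+T(y)$. By \eqref{eq:c3}, for small $y$ the pair $(F,y)$ leads to the same next value as the pair $(F+V[ww'],0)$.

If $f=F^{-1}$, this makes $\tau\mapsto(F+\tau\Delta)^{-1}$ affine for small $\tau>0$, where $\Delta=V[ww']\neq0$. Its second derivative at zero is $2F^{-1}\Delta F^{-1}\Delta F^{-1}\ne0$, a contradiction. So $f=F$. Comparing the terms in $ww'$ gives
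\[
V=\mathcal E S_F,\qquad\mathcal E=-\tfrac{d+1}2\mathcal M^{-1}\mathcal A.
\]
In particular $\mathcal E$ and $S_F$ are invertible. Since $V$ and $S_F$ are self-adjoint, also $V=S_F\mathcal E^*$. Thus $S_F^{-1}=\mathcal E^*V^{-1}$ is the derivative of the map $F\mapsto\mathcal E^*\theta(F)$. Explicitly,
\[
S_F^{-1}[\Delta]=\frac1{c_1}F^{-1}\Delta F^{-1}-\frac{c_2}{c_1(c_1+pc_2)}\tr(F^{-1}\Delta)F^{-1}.
\]
The first term is the derivative of $-F^{-1}/c_1$. On diagonal matrices, the $(1,1)$ entry of the second is proportional to the differential form $F_{11}^{-1}\sum_iF_{ii}^{-1}\,\mathrm dF_{ii}$, which is not closed when $p\ge2$. Hence $c_2=0$.

We now have $\mathcal E[F\Delta F]=F\mathcal E^*[\Delta]F$ for all $F\succ0$. Taking $\Delta=I$ and $F\to ee'$ shows that every $ee'$ is an eigenvector of $\mathcal E$. The eigenvalue is continuous on the unit sphere and takes finitely many values, so $\mathcal E$ is scalar. Therefore $V[\Delta]=-\delta F\Delta F$ for a constant $\delta\ne0$, and $\theta=F^{-1}/\delta$ after a translation. For small $y$, Eq.~\eqref{eq:c3} yields
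\[
T(y)=\frac{(F-\delta Fww'F)^{-1}-F^{-1}}{\delta}=\frac{yy'}{1+(1-\delta)\,y'Fy}.
\]
As $T$ does not depend on $F$, $\delta=1$. Consequently
\begin{equation}
\Phi(F,y)=\Omega+\mathcal M[F-Fww'F]=\Omega+\mathcal M[(F^{-1}+yy')^{-1}]
\label{eq:c4}
\end{equation}
for small $y$, and then for all $y$, since both sides are affine in $ww'$.

\paragraph{The coefficient map is a congruence.} Since $\Omega+\mathcal M[F]\succ0$ for every $F\succ0$, we have $\mathcal M[ee']\succeq0$. Up to constants, $\tk=-\frac{d+1}2\log|\theta|$ and, by \eqref{eq:c2}, $\kappa=-\frac d2\log|\theta|$. So $X=-2\alpha$ has law $\Wi(d,F)$ under $\pi_F$, and it is positive definite almost everywhere. Integrate $e^{-\tr X/2}$ against both sides of $\pi_F^0K=\pi_{\Phi(F,0)}$, and multiply by $e^{\tk}$. This gives
\[
|F|^{(d+1)/2}\,|I+\Omega+\mathcal M[F]|^{-d/2}=\int e^{-\tr(F^{-1}X)/2}\,\mu_1(dX)
\]
for a positive measure $\mu_1$ on positive definite matrices. The right side is nondecreasing in $F$. For $F=I+\tau ee'$ and $\tau\to\infty$, the left side is of exact order $\tau^{(d+1-dj)/2}$, where $j$ is the rank of $\mathcal M[ee']$. Thus $j\le1+1/d<2$.

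The entries $q_{ij}(e)$, $i\le j$, of $\mathcal M[ee']$ are quadratic forms. They are linearly independent because $\mathcal M$ is invertible, and the rank bound gives $q_{ij}^2=q_{ii}q_{jj}$. If $q_{ii}$ were square-free, it would divide $q_{ij}$ for $j\ne i$, and the two forms would be proportional. So $q_{ii}=l_i^2$ for a real linear form $l_i$. Choose the signs so that $q_{1j}=l_1l_j$. Then $q_{11}q_{ij}=q_{1i}q_{1j}$ gives $q_{ij}=l_il_j$. Hence $\mathcal M[F]=MFM'$ for an invertible matrix $M$. After multiplying $F$ by $d$, Eq.~\eqref{eq:c4} takes the form \eqref{eq:ric}, which is \eqref{eq:tgas}. \qed

\section{Proof of Proposition \ref{prop:mse}}
\label{app:mse}

By Theorem \ref{th:rep}(iii), $P_t=\gamma\I_t^{-1}$. So the $s_t$ are martingale differences with variance $\bar P/\gamma$. Let $P_{t|t}=\Var[\alpha_t|Y_t]$. The law of total variance gives
\[
\E[P_{t|t}|Y_{t-1}]=P_t-P_t^2\I_t=(1-\gamma)P_t.
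\]
Differentiating $f_{t+1}=\omega+B\tk'(\theta_t+T(y_t))$ gives $L_t=BP_{t|t}/P_t$. Thus $L_t$ has constant sign and $\E[L_t|Y_{t-1}]=B-A$. By \eqref{eq:smoother},
\[
\E[\alpha_t|Y_{t+j}]-\E[\alpha_t|Y_{t+j-1}]=P_tL_t\cdots L_{t+j-1}\nabla_{t+j}.
\]
Since $\E[\nabla_{t+j}s_{t+j}|Y_{t+j-1}]=1$, it follows that
\[
\E[(\alpha_t-f_t)s_{t+j}]=\E[P_tL_t\cdots L_{t+j-1}]=\bar P(B-A)^j.
\]
The projection coefficient on $s_{t+j}$ is therefore $\gamma(B-A)^j$, and this term lowers the mean square error by $\gamma\bar P(B-A)^{2j}$. \qed

\end{document}
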